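\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}

\title[On the quasi-elastic limit of a granular gas]{On the quasi-elastic limit of a one-dimensional granular gas: \\ absence of collapse, deterministic many-particle limit and large time behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

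\begin{document}

\begin{abstract}
We consider $N$ point particles on a line which collide inelastically with restitution coefficient $1-2\eps$. McNamara and Young (1993), and Benedetto, Caglioti and Pulvirenti (1997), argued formally that, as $N\to\infty$ and $N\eps\to\gamma$, the gas obeys a Vlasov-type equation with a friction that is local in space. This is the kinetic equation for granular media, and we give a rigorous derivation of it.
We begin by excluding inelastic collapse as long as the particles do not concentrate. Next, we prove a Lipschitz estimate, in the Wasserstein distance $W_1$, between the empirical measure and any compactly supported measure solution with bounded spatial density. The solution need not be smooth, neither $\gamma$ nor the time horizon need be small, and the particles need not be random. This yields propagation of chaos with a rate which is optimal up to a logarithm, and uniqueness for the kinetic equation. For small data the estimate holds uniformly in time.
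\end{abstract}

\maketitle

\noindent{\footnotesize\textbf{2020 AMS-Subject Classification:} 82C22, 82C40, 35Q70, 35Q83, 76T25.}

\tableofcontents

\section{Introduction}

A granular gas is a large collection of grains which lose kinetic energy when they collide. It is usually described by a kinetic equation, and one would like to deduce that equation from the laws of motion of the grains. Dissipation makes this delicate, since it aligns the velocities of neighbouring grains and may produce infinitely many collisions in finite time. Background can be found in the book \cite{BrP} and in the surveys \cite{CHMR,Pu,Vi}. Below we recall the contributions closest to our problem.

\subsection{Overview of the literature}

The simplest granular gas consists of $N$ identical points on a line. They move freely, and each collision conserves momentum and multiplies the relative speed by $1-2\eps$. McNamara and Young \cite{MY92} showed that collision times may accumulate, a phenomenon called \emph{inelastic collapse}. Benedetto and Caglioti \cite{BC} proved that the relevant parameter is $N\eps$: for large $N$ there is no collapse if $N\eps$ is below $\log2$, and there are collapsing solutions if $N\eps$ is above $\pi$. Recent results on collapse are discussed in \cite{CD}.

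The regime $N\to\infty$, $N\eps\to\gamma$ is called \emph{quasi-elastic}. A kinetic equation for it was proposed in \cite{MY93}. Benedetto, Caglioti and Pulvirenti \cite{BCP} obtained the same equation from a formal BBGKY hierarchy, assuming propagation of chaos. They also constructed classical solutions, locally in time in general and globally for small $\gamma$. Bounded weak solutions were constructed locally in time by Agueh \cite{Ag}, and restitution coefficients depending on the impact speed were introduced in this context by Toscani \cite{To}. The spatially homogeneous version of the equation has become a model example of a Wasserstein gradient flow \cite{CMV}.

As far as we know, the derivation from the colliding particles has remained open, even for short times and smooth data. The available rigorous limits start from other models, or lead to other equations. The particle approximations of the homogeneous equation, such as \cite{Ma}, have no positions and no collisions. The works \cite{BP,JR} start from the inelastic Boltzmann equation. Boltzmann-type equations with a fixed restitution coefficient are discussed in \cite{GG} for hard rods, by series expansions, and are derived in \cite{DN} for a Lorentz gas.

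\subsection{The quasi-elastic limit}

Let two particles exchange their labels when they collide. They then appear to pass through each other, and each velocity changes by a fraction $\eps$ of the relative velocity. Formally,
\begin{equation}\label{eq:formal}
\ddot x_i=\eps\sum_{j\ne i}\delta_0(x_j-x_i)\,(\dot x_j-\dot x_i)\,|\dot x_j-\dot x_i|.
\end{equation}
If $\eps=\gamma/N$ this looks like a mean-field system, and the expected limit is
\begin{equation}\label{eq:introkin}
\partial_tf+v\,\partial_xf+\partial_v(Ff)=0,\qquad F(t,x,v)=\gamma\int_\R(w-v)|w-v|\,f(t,x,w)\,dw.
\end{equation}

There are three obstacles to a proof. The interaction kernel is a Dirac mass in space, so $F$ is meaningless for an empirical measure and is in general no smoother in $x$ than $f$. Two particles with close velocities may collide many times, and their collisions are strongly correlated. Finally, because of collapse, the particle dynamics might not even exist on a time interval independent of $N$.

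\subsection{Main results}

Theorem~\ref{thm:discrete} concerns the particle system alone. If short intervals contain at most $1/(4\eps)$ particles, there is no collapse for a definite time. Moreover, the total variation of each velocity is controlled by the number of nearby particles, however many collisions take place.

Theorem~\ref{thm:main} is the derivation of \eqref{eq:introkin}. Let $f$ be a compactly supported measure solution on $[0,T]$ with bounded spatial density, and let $f^N$ be the empirical measure of the particles. We prove that the particles do not collapse in $[0,T]$ and that
\[
\sup_{t\in[0,T]}W_1(f^N_t,f_t)\le C\big(W_1(f_0^N,f_0)+|N\eps-\gamma|\big),
\]
as soon as the right-hand side is small and the initial velocities are bounded. Here $\gamma$ and $T$ are arbitrary, and the restitution coefficient may depend on the impact speed. For independent initial data we obtain the rate $\sqrt{\log N/N}$. The estimate also implies that solutions with bounded density are unique, which we believe to be new already for the weak solutions of \cite{Ag}.

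Theorem~\ref{thm:long} deals with large times. Under an explicit smallness condition the estimate holds on $[0,\infty)$, in the variables $(x-tv,v)$. Thus the kinetic equation also predicts the final velocity distribution of the gas.

\subsection{Comparison with other many-particle limits}

A related limit is considered by Mazzoleni, Radici and Riva \cite{MRR}, who study a second order traffic model with a friction that becomes singular when two vehicles approach. They make no attempt to bound accelerations. They write velocities as averages, which gives a bound independent of $N$ \cite[Lemma 4.1]{MRR}. They then treat the singular friction as a measure, and use the equation of motion to bound its mass by velocity increments \cite[Proposition 6.1]{MRR}. The limit is taken after integrating by parts in time and isolating a remainder.

Our treatment of \eqref{eq:formal} resembles this scheme, with two differences. First, the friction in \cite{MRR} has a sign, whereas ours does not. The substitute is that successive collisions of a given pair have \emph{alternating} signs, so that their total strength is again bounded by velocity increments. Second, the limit of the friction is left unidentified in \cite{MRR}. We identify it by comparing the particles with the characteristics of $f$, after subtracting from the velocity error a corrector which accounts for crossings that occur too early or too late.

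Comparison with characteristics goes back to Dobrushin \cite{Do}, for Lipschitz forces. Extensions to singular forces such as \cite{HJ} require at least a locally integrable kernel. The closest result is Hauray's $W_1$ estimate for the one-dimensional Vlasov--Poisson system \cite{Ha}, which also assumes only a bounded density. We borrow from it the way of counting pairs in the wrong order, inequality \eqref{eq:pairs} below. The kernel there is the sign function, so ours is more singular by one derivative, besides depending on the velocities.

\smallskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:setting} contains the definitions and the statements. Section~\ref{sec:toy} works out an example which motivates the corrector. Three lemmas are gathered in Section~\ref{sec:tools}. We prove Theorem~\ref{thm:discrete} in Section~\ref{sec:discrete} and Theorem~\ref{thm:main} in Section~\ref{sec:limit}. Existence for the kinetic equation and Theorem~\ref{thm:long} are treated in Section~\ref{sec:long}.

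\smallskip
\noindent\textbf{Notations.} We write $\alpha\vee\beta$ for the larger of two numbers, $|I|$ for the length of an interval, and $H$ for the indicator function of $(0,\infty)$. The Wasserstein distance $W_1$ on $\R^2$ refers to the norm $|x|+|v|$, and $S_\#\mu$ is the image of a measure $\mu$ under a map $S$. We fix smooth, even, nonnegative mollifiers $\chi_\alpha=\alpha^{-1}\chi(\cdot/\alpha)$ on $\R$ with compact support.

Primes never denote derivatives. If $Z$ is a random variable on $(\Omega,\PP)$, then $Z,Z',Z''$ stand for $Z(\omega),Z(\omega'),Z(\omega'')$ on the product space. The symbols $\E',\PP'$ refer to integration in $\omega'$ only, and $\E'',\PP''$ to integration in $\omega''$ only. The symbols $\E,\PP$ refer to all the variables.

\section{Setting and main results}\label{sec:setting}

Throughout the paper we fix a function $\varphi\colon\R\to\R$ such that
\begin{equation}\label{eq:phi}
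\varphi\text{ is odd, $1$-Lipschitz, and nonnegative on }[0,\infty),
\end{equation}
and we set $\psi:=|\varphi|$. The model of the Introduction corresponds to $\varphi(q)=q$.

\subsection{Microscopic granular gas}

Let $N\ge2$ and $\eps\in[0,1/2]$. A \emph{state} consists of points $(x_i,v_i)\in\R^2$, for $i=1,\dots,N$, and of a total order of the labels, called \emph{ranking}, along which the positions are nondecreasing. The ranking only serves to distinguish particles at the same position. A pair $(i,j)$ is \emph{incoming} if $j$ immediately follows $i$ in the ranking, $x_i=x_j$ and $v_i>v_j$. Its \emph{collision} exchanges the ranks of $i$ and $j$ and replaces their velocities by
\begin{equation}\label{eq:rule}
v_i^*=v_i+\eps\varphi(v_j-v_i),\qquad v_j^*=v_j+\eps\varphi(v_i-v_j).
\end{equation}

\begin{definition}\label{def:evolution}
An \emph{evolution} is obtained from an initial state by repeating the following instructions.
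\begin{enumerate}
\item If there are incoming pairs, choose any one of them and perform its collision, which takes no time.
\item Otherwise, let the particles move with constant velocities until an incoming pair appears, or forever if none does.
\end{enumerate}
This produces collisions at times $0\le t_1\le t_2\le\dots$. The \emph{collapse time} is $T_{\rm col}:=\lim_nt_n$ if there are infinitely many collisions, and $T_{\rm col}:=\infty$ otherwise.
\end{definition}

\begin{remark}
Up to the labels, \eqref{eq:rule} is the usual rebound at impact speed $g>0$ with restitution coefficient $1-2\eps\varphi(g)/g$. Since speeds will be bounded, \eqref{eq:phi} includes the viscoelastic laws $\varphi(g)=cg^{1+\beta}$ with $\beta>0$, which lead to the equations of \cite{To}. Our results hold for every order in which simultaneous collisions are resolved, so no exceptional initial states have to be removed.
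\end{remark}

We denote by $v_i(t)$ the velocity \emph{before} the collisions at time $t$. Thus $v_i$ is left-continuous and $v_i(0)$ is the initial velocity. Since $0\le\varphi(g)\le g$ for $g\ge0$, both velocities in \eqref{eq:rule} are convex combinations of $v_i$ and $v_j$. Hence the bound
\begin{equation}\label{eq:M}
|v_i|\le M,\qquad i=1,\dots,N,
\end{equation}
holds along the whole evolution if it holds initially. In particular the positions are $M$-Lipschitz, and they extend to $t=T_{\rm col}$ if this time is finite.

The friction acting on particle $i$ is recorded by the measure
\[
m_i:=\sum_{c}\eps\varphi(g_c)\,\delta_{t_c},
\]
where $c$ runs over the collisions of $i$, with times $t_c$ and impact speeds $g_c$. For a closed interval $I$, the number $m_i(I)$ is the total variation of the successive values taken by $v_i$ during $I$, including those between simultaneous collisions.

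\begin{theorem}\label{thm:discrete}
Consider an evolution satisfying \eqref{eq:M}, a finite time $a\in[0,T_{\rm col}]$, and $\tau>0$. Assume that
\begin{equation}\label{eq:nonconc}
\eps\,\#\{j: x_j(a)\in J\}\le\frac14\qquad\text{for every closed interval $J$ of length }4M\tau.
\end{equation}
Then $T_{\rm col}>a+\tau$. Moreover, for every $i$, every closed interval $I\subseteq[a,a+\tau]$ and every $s\in I$,
\begin{equation}\label{eq:BV}
m_i(I)\le4M\eps\,\#\big\{j:|x_j(s)-x_i(s)|\le2M|I|\big\}.
\end{equation}
\end{theorem}

The first assertion is a localised form of the no-collapse theorem of \cite{BC}, with a worse constant. Estimate \eqref{eq:BV} is what makes the many-particle limit possible.

\subsection{Discrete-to-continuum limit}

Given $\gamma\ge0$, the kinetic equation reads
\begin{equation}\label{eq:kin}
\partial_tf+v\,\partial_xf+\partial_v(Ff)=0,\qquad F(t,x,v)=\gamma\int_\R\varphi(w-v)|w-v|\,f(t,x,dw).
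\end{equation}

\begin{definition}\label{def:sol}
A narrowly continuous family $(f_t)_{t\in[0,T]}$ of compactly supported probability measures on $\R^2$ is a \emph{solution with bounded density} of \eqref{eq:kin}, with bounds $M,R>0$, if:
\begin{enumerate}
\item[$(i)$] each $f_t$ is concentrated on $\R\times[-M,M]$;
\item[$(ii)$] the spatial marginal of each $f_t$ has a density bounded by $R$;
\item[$(iii)$] for all $\zeta\in C_c^\infty((0,T)\times\R^2)$ one has
\[
\int_0^T\!\!\int_{\R^2}\big(\partial_t\zeta+v\,\partial_x\zeta+F\,\partial_v\zeta\big)\,df_t\,dt=0.
\]
\end{enumerate}
Here $F$ is computed from a Borel disintegration $df_t\,dt=f(t,x,dw)\,dx\,dt$ in which each $f(t,x,\cdot)$ is a measure on $[-M,M]$ of mass at most $R$. By $(ii)$, the choice of the disintegration does not affect $(iii)$.
\end{definition}

Such solutions exist for all bounded data with compact support. The next statement is essentially known \cite{Ag,BCP}. We include a short proof in Section~\ref{sec:long} because we need the explicit existence time.

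\begin{proposition}\label{prop:existence}
Let $f_0\in L^\infty(\R^2)$ be a probability density with compact support in $\R\times[-M,M]$. If $4\gamma M^2\|f_0\|_\infty T<1$, there is a solution with bounded density on $[0,T]$ starting from $f_0$, with velocities in $[-M,M]$ and
\begin{equation}\label{eq:Linfty}
\|f_t\|_\infty\le\frac{\|f_0\|_\infty}{1-4\gamma M^2\|f_0\|_\infty t}.
\end{equation}
\end{proposition}

The empirical measure of an evolution and its initial error are
\begin{equation}\label{eq:delta}
f^N_t:=\frac1N\sum_{i=1}^N\delta_{(x_i(t),v_i(t))},\qquad\Delta_N:=W_1(f_0^N,f_0)+|N\eps-\gamma|.
\end{equation}
The following theorem is our main result.

\begin{theorem}\label{thm:main}
For all $\gamma\ge0$ and $M,R,T>0$ there are constants $\bar\Delta,C>0$ with the following property. Let $f$ be a solution with bounded density on $[0,T]$, with bounds $M,R$. Then every evolution satisfying \eqref{eq:M} and $\Delta_N\le\bar\Delta$ has $T_{\rm col}>T$, and
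\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}W_1(f_t^N,f_t)\le C\Delta_N.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:chaos}
Let $f$ be a solution with bounded density on $[0,T]$.
\begin{enumerate}
\item[(a)] There is no other solution with bounded density on $[0,T]$ starting from $f_0$.
\item[(b)] Let $\eps=\gamma/N$, and let the initial points $(x_i(0),v_i(0))$ be independent with law $f_0$. There are $c,C>0$ such that, for all large $N$ and all $s\in(0,\bar\Delta/2]$, with probability at least $1-e^{-cNs^2}$ every evolution satisfies $T_{\rm col}>T$ and
\[
\sup_{t\in[0,T]}W_1(f_t^N,f_t)\le C\bigg(\sqrt{\frac{\log N}{N}}+s\bigg).
\]
\end{enumerate}
\end{corollary}

\begin{remark}[\textbf{Sharpness of the rate}]
Part (b) is propagation of chaos, in its formulation through empirical measures \cite{Sz}. It also shows that collapse before time $T$ has exponentially small probability. If $f_t\in L^\infty$, the rate is optimal up to the logarithm. Indeed, $N$ balls of radius $r=(4N\|f_t\|_\infty)^{-1/2}$ carry at most half of the mass of $f_t$, so every measure with $N$ atoms is at distance at least $r/2$ from $f_t$.
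\end{remark}

\begin{remark}[\textbf{Several streams}]
Solutions may be singular in $v$. For instance, $f_t=\sum_{k=1}^n\rho_k(t,x)\,dx\,\delta_{u_k(t,x)}(dv)$ satisfies Definition~\ref{def:sol} whenever $(\rho_k,u_k)_k$ is a $C^1$ solution of the pressureless Euler system with drag
\[
\begin{cases}
\partial_t\rho_k+\partial_x(\rho_ku_k)=0,\\
\partial_t(\rho_ku_k)+\partial_x(\rho_ku_k^2)=\gamma\sum_l\rho_k\rho_l\,\varphi(u_l-u_k)|u_l-u_k|,
\end{cases}
\]
with nonnegative, compactly supported densities of total mass one. So Theorem~\ref{thm:main} derives this system as well. Solutions with two streams appear in \cite{BC}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} applies for as long as the density of $f$ stays bounded, hence on the whole lifespan of a compactly supported classical solution. We make no claim after that time, nor for unbounded velocities. Some restriction on concentration is unavoidable, since $F$ is undefined when the spatial marginal has an atom carrying different velocities.
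\end{remark}

\subsection{Validity for all times}

A gas on the line spreads linearly in time, so it is natural to factor out the free motion by means of the maps $S_t(x,v):=(x-tv,v)$.

\begin{theorem}\label{thm:long}
Let $\varphi(q)=q$. Let $f_0$ be a probability density supported in $[-L,L]\times[-M,M]$ and essentially bounded, with
\begin{equation}\label{eq:small}
16\gamma LM\|f_0\|_\infty<1.
\end{equation}
Then the solution $f$ with bounded density exists for all times. Moreover, there are $\bar\Delta,C>0$ such that every evolution starting in $[-L,L]\times[-M,M]$ with $\Delta_N\le\bar\Delta$ has finitely many collisions in $[0,\infty)$ and satisfies
\[
\sup_{t\ge0}W_1\big((S_t)_\#f_t^N,(S_t)_\#f_t\big)\le C\Delta_N.
\]
The velocity marginal of $f_t$ has a limit as $t\to\infty$, and the distribution of the final velocities of the particles lies within distance $C\Delta_N$ of it.
\end{theorem}

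\section{A toy example of a projectile}\label{sec:toy}

This section is only illustrative and is not used in the proofs. We take $\varphi(q)=q$ and $\eps=\gamma/N$ with $\gamma>0$.

\subsection{A uniform target}
Place $N-1$ particles at rest at the points $k/N$, for $k=1,\dots,N-1$, and shoot the last particle from the origin with velocity $1$. After its $k$-th collision the projectile has velocity $(1-\eps)^k$, and the particle just hit has velocity $\eps(1-\eps)^{k-1}$. Once hit, two neighbouring targets approach at speed at most $\eps^2$, so no other collisions occur before a time of order $N$.

As $N\to\infty$, the projectile has velocity $e^{-\gamma x}$ at the point $x\in[0,1]$. This agrees with \eqref{eq:kin}: the uniform gas at rest is a stationary solution with $F=-\gamma v|v|$ on $[0,1]$, and the corresponding characteristic is $X(t)=\gamma^{-1}\log(1+\gamma t)$. Note that the acceleration of the projectile is a sum of Dirac masses, and converges only weakly.

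\subsection{A target with a defect}
Now compress the targets in $[\frac12,\frac12+\ell]$ affinely into $[\frac12,\frac12+\frac\ell2]$, with $\ell$ small. This moves the initial datum by an amount of order $\ell^2$ in $W_1$. In the limit the projectile has velocity $e^{-\gamma\mu}$, where $\mu$ is the mass it has crossed. At $x=\frac12+\frac\ell2$ its velocity has thus changed by an amount of order $\ell$, much larger than $\ell^2$. At every $x>\frac12+\ell$, however, it is the same as without the defect.

The velocity error therefore has a large transient part, due to crossings which have already occurred in one system and not yet in the other. In Section~\ref{sec:limit} we subtract this part before taking the supremum in time.

\section{Preliminary tools}\label{sec:tools}

The first lemma will be applied to the successive collisions of a pair of particles.

\begin{lemma}\label{le:alt}
For real numbers $z_1,\dots,z_n$ one has
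\[
\bigg|\sum_{l=1}^n(-1)^lz_l\bigg|\le|z_n|+\sum_{l=1}^{n-1}|z_{l+1}-z_l|.
\]
If the signs of the $z_l$ alternate, the left-hand side equals $\sum_l|z_l|$.
\end{lemma}

\begin{proof}
Group the terms as $(z_2-z_1)+(z_4-z_3)+\dots$. At most the last term is left over. The second assertion is clear.
\end{proof}

The second lemma counts pairs and triples of points which are closer to each other than their errors. The error $e$ may depend on the position $Z$ in an arbitrary way.

\begin{lemma}\label{le:count}
Let $Z$ be a real random variable with density bounded by $R$, and let $e\ge0$ be an integrable random variable on the same space. Set $\eta:=e\vee e'$ and $\eta^*:=e\vee e'\vee e''$. For every $A>0$,
\begin{equation}\label{eq:pairs}
\PP\big(|Z'-Z|\le A\eta\big)\le4AR\,\E e.
\end{equation}
If $e>0$ almost surely, then also
\begin{equation}\label{eq:triples}
\E\Big[\frac1\eta\,\ind{|Z'-Z|\le A\eta}\,\ind{|Z''-Z|\le A\eta^*}\Big]\le24A^2R^2\,\E e.
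\end{equation}
\end{lemma}

\begin{proof}
We have $\PP'(|Z'-Z|\le Ae)\le2ARe$. Integrating in $\omega$ and adding the symmetric term gives \eqref{eq:pairs}.

For \eqref{eq:triples}, consider first the region $e''\le\eta$, where $\eta^*=\eta$. Integrating the second indicator in $\omega''$ gives at most $2AR\eta$. By \eqref{eq:pairs}, this region contributes at most $8A^2R^2\,\E e$.

In the region $e''>\eta$, the integrand vanishes unless both $Z$ and $Z'$ lie within distance $2Ae''$ of $Z''$. This condition is symmetric in $\omega$ and $\omega'$, so at the price of a factor $2$ we may assume $\eta=e$. The contribution is then at most
\[
2\,\E\Big[\frac1e\,\ind{|Z'-Z|\le Ae}\,\ind{|Z-Z''|\le2Ae''}\Big].
\]
We integrate first in $\omega'$, then in $\omega$, and last in $\omega''$. The result is at most $2\cdot2AR\cdot4AR\,\E e=16A^2R^2\,\E e$.
\end{proof}

The last lemma is a representation formula for the velocity along the characteristics of \eqref{eq:kin}. The local density does not appear in it, only the order of the characteristics. The field $F$ is merely bounded in $x$, so we do not assume that characteristics are unique.

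\begin{lemma}\label{le:repr}
Let $f$ be a solution with bounded density, with bounds $M,R$. There is a random Lipschitz curve $(X,V)\colon[0,T]\to\R\times[-M,M]$ such that $(X(t),V(t))$ has law $f_t$ for every $t$ and, almost surely,
\begin{equation}\label{eq:char}
\dot X=V,\qquad\dot V=F(t,X,V),\qquad|\dot V|\le4\gamma M^2R\qquad\text{a.e. in }(0,T).
\end{equation}
Set $d:=X'-X$ and $q:=V'-V$. For a bounded Borel function $k$ of time, define
\begin{equation}\label{eq:J}
\mathcal J_a^t[k]:=\psi(q(t))k(t)-\psi(q(a))k(a)-\int_a^tk(s)\,\frac{\mathrm d}{\mathrm ds}\psi(q(s))\,\mathrm ds.
\end{equation}
Then, for almost every $\omega$ and all $0\le a\le t\le T$,
\begin{equation}\label{eq:repr}
V(t)-V(a)=\gamma\,\E'\mathcal J_a^t[H(d)].
\end{equation}
\end{lemma}

\begin{proof}
We use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that a narrowly continuous family of probability measures, solving a continuity equation with a Borel field in $L^2(df_t\,dt)$, consists of the time marginals of a probability measure on the integral curves of that field. Since $|F|\le4\gamma M^2R$ for $|v|\le M$, it applies to the field $(v,F)$ and gives \eqref{eq:char}.

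Let $F_\alpha$ be the convolution of $F$ with $\chi_\alpha$ in the variable $x$, and let $H_\alpha:=H*\chi_\alpha$. Observe that $\varphi(q)|q|=\psi(q)q$ and $\dot d=q$. Hence, for almost every $s$,
\[
F_\alpha(s,X(s),V(s))=\gamma\,\E'\big[\chi_\alpha(d(s))\,\psi(q(s))\,q(s)\big]=\gamma\,\E'\Big[\psi(q(s))\frac{\mathrm d}{\mathrm ds}H_\alpha(d(s))\Big].
\]
The function $\psi(q)$ is Lipschitz in time, with constant $8\gamma M^2R$. An integration by parts yields
\begin{equation}\label{eq:repralpha}
\int_a^tF_\alpha(s,X(s),V(s))\,\mathrm ds=\gamma\,\E'\mathcal J_a^t[H_\alpha(d)].
\end{equation}

We now let $\alpha\to0$. For every $s$ and $\omega$ we have $\PP'(d(s)=0)=0$, because $X'(s)$ has a density. By dominated convergence, the right-hand side of \eqref{eq:repralpha} tends to that of \eqref{eq:repr}.

As for the left-hand side, $F$ is Lipschitz in $v\in[-M,M]$, uniformly in $(s,x)$. Lebesgue's differentiation theorem, applied for rational $v$, thus provides a null set of points $(s,x)$ outside which $F_\alpha(s,x,v)\to F(s,x,v)$ for all $v\in[-M,M]$. Since $X(s)$ has a density, by Fubini's theorem almost every curve $(s,X(s))$ avoids this set for almost every $s$. For such curves the left-hand side of \eqref{eq:repralpha} tends to $V(t)-V(a)$, for all $a$ and $t$.
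\end{proof}

\section{Absence of collapse in the discrete system}\label{sec:discrete}

The functional $\mathcal Q$ in the proof below is an interaction potential of the type introduced by Bony \cite{Bo}; see \cite{JR} for related functionals in granular gases.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
We first exclude collapse, so that the measures $m_i$ are finite, and then estimate them.

\smallskip
\textit{\textbf{Step 1. $T_{\rm col}>a+\tau$.}}

\noindent Suppose that $T_{\rm col}\le a+\tau$. Let $z_k$ and $u_k$ be the position and the velocity of the particle of rank $k$. The functions $z_k$ are $M$-Lipschitz. A collision between the ranks $k$ and $k+1$, with $g=u_k-u_{k+1}>0$, acts as
\begin{equation}\label{eq:ranked}
(u_k,u_{k+1})\mapsto(u_k-\kappa,\,u_{k+1}+\kappa),\qquad\kappa:=g-\eps\varphi(g)\in[g/2,g].
\end{equation}
It increases the bounded quantity $\sum_kku_k$ by $\kappa$. Therefore the numbers $\kappa$ and $g$ are summable over all collisions, and each $u_k$ converges along the sequence of collisions.

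Call $k$ \emph{persistent} if the ranks $k$ and $k+1$ collide infinitely often. In that case $u_k$ and $u_{k+1}$ have the same limit, and $z_k(T_{\rm col})=z_{k+1}(T_{\rm col})$. Let $k_1,\dots,k_2$ be a maximal run of consecutive persistent indexes, and let $\mathcal B:=\{k_1,\dots,k_2+1\}$ have $n$ elements. At time $a$ the points $z_k$ with $k\in\mathcal B$ lie in an interval of length $2M\tau$. Hence $\eps n\le1/4$ by \eqref{eq:nonconc}.

After finitely many collisions, the ranks in $\mathcal B$ no longer collide with those outside. From then on their mean velocity $\bar u$ is constant, and we consider
\[
\mathcal E:=\sum_{k\in\mathcal B}(u_k-\bar u)^2,\qquad\mathcal Q:=\sum_{k,l\in\mathcal B,\ k<l}(u_k-u_l)_+^2\le n\,\mathcal E.
\]
All the velocities in $\mathcal B$ have the same limit, so $\mathcal E\to0$.

A collision \eqref{eq:ranked} inside $\mathcal B$ decreases $\mathcal E$ by $2\kappa(g-\kappa)\le2\eps g^2$. It decreases $\mathcal Q$ by at least $g^2$. Indeed, the term of the pair $(k,k+1)$ drops from $g^2$ to $0$. For any other rank $l$, the two terms coupling $l$ with $k$ and $k+1$ have the form $G(u_k)+G(u_{k+1})$ with $G$ convex. This sum does not increase under \eqref{eq:ranked}, since $0\le\kappa\le g$.

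Let $\mathcal E_0>0$ and $\mathcal Q_0$ be the values just before one of these collisions. The total decrease of $\mathcal E$ from then on is at most
\[
2\eps\mathcal Q_0\le2\eps n\,\mathcal E_0\le\mathcal E_0/2.
\]
This contradicts $\mathcal E\to0$.

\smallskip
\textit{\textbf{Step 2. Proof of \eqref{eq:BV}.}}

\noindent Let $I\subseteq[a,a+\tau]$ be a closed interval, and let $P_i(I)$ be the set of particles which collide with $i$ during $I$. By \eqref{eq:M},
\begin{equation}\label{eq:partners}
P_i(I)\subseteq\big\{j:|x_j(s)-x_i(s)|\le2M|I|\big\}\qquad\text{for every }s\in I.
\end{equation}
Fix $j\in P_i(I)$, and let $q_1,\dots,q_n$ be the values of $v_j-v_i$ just before the successive collisions of $i$ and $j$ in $I$. Such a value is positive if $j$ is ranked before $i$, and negative otherwise. The relative order of $i$ and $j$ changes at their mutual collisions and only there. So the signs of the $q_l$ alternate, and Lemma~\ref{le:alt} gives
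\[
\sum_l\psi(q_l)\le\sum_l|q_l|\le2M+m_i(I)+m_j(I).
\]
Multiplying by $\eps$ and summing over $j$, we find
\begin{equation}\label{eq:selfbound}
m_i(I)\le\eps\sum_{j\in P_i(I)}\big(2M+m_i(I)+m_j(I)\big).
\end{equation}

By Step 1, the number $\Gamma:=\max_im_i([a,a+\tau])$ is finite. For $I=[a,a+\tau]$, formulas \eqref{eq:nonconc}, \eqref{eq:partners} and \eqref{eq:selfbound} give $\Gamma\le\frac14(2M+2\Gamma)$, that is, $\Gamma\le M$. For a general $I$, each term of the sum in \eqref{eq:selfbound} is then at most $4M$, and \eqref{eq:BV} follows from \eqref{eq:partners}.
\end{proof}

\section{Many-particle limit}\label{sec:limit}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:chaos}. Dividing positions and velocities by $M$ replaces $R$ by $MR$ and $\varphi$ by $\varphi(M\,\cdot)/M$, which still satisfies \eqref{eq:phi}. It does not change $\eps$ or $\gamma$. We may therefore assume $M=1$. We set $\gamma_N:=N\eps$ and assume $|\gamma_N-\gamma|\le1$. Until the end of the proof of Theorem~\ref{thm:main}, the letter $C$ denotes constants which depend \emph{only on $\gamma$ and $R$}.

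Let $(X,V)$ be given by Lemma~\ref{le:repr}. We enlarge the probability space and use an optimal plan between $f_0$ and $f_0^N$ to draw a label $\iota$, conditionally on $(X(0),V(0))$. In this way $\iota$ is uniformly distributed on $\{1,\dots,N\}$, and the quantities
\[
y:=x_\iota,\qquad w:=v_\iota,\qquad m:=m_\iota,\qquad\xi:=|y-X|,\qquad D(t):=\E\big[\xi(t)+|w(t)-V(t)|\big]
\]
satisfy
\begin{equation}\label{eq:D}
D(0)=W_1(f_0^N,f_0),\qquad W_1(f_t^N,f_t)\le D(t).
\end{equation}

We work on a time window $[a,b]\subseteq[0,T]$ of length $\tau>0$, where $a=0$ or $a<T_{\rm col}$, and we assume
\begin{equation}\label{eq:window}
\tau\le1,\qquad28(\gamma+1)R\tau\le1,\qquad D(a)\le R\tau^2.
\end{equation}

\begin{proposition}\label{prop:bounds}
Under \eqref{eq:window} we have $T_{\rm col}>b$ and
\begin{equation}\label{eq:coarse}
\PP'\big(|y'(a)-y(a)|\le2\tau\big)\le C\tau,\qquad m([a,b])\le C\tau.
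\end{equation}
Moreover, for every closed interval $I\subseteq[a,b]$ and every $s\in I$,
\begin{equation}\label{eq:fine}
m(I)\le C\,\PP'\big(|y'(s)-y(s)|\le2|I|\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $J$ be a closed interval of length $4\tau$. If $y(a)\in J$, then either $\xi(a)>\tau$ or $X(a)$ lies within distance $\tau$ of $J$. Hence
\[
\frac1N\,\#\{j:x_j(a)\in J\}=\PP(y(a)\in J)\le\frac{D(a)}\tau+6R\tau\le7R\tau.
\]
This gives the first bound in \eqref{eq:coarse}. It also gives \eqref{eq:nonconc}, because $7\gamma_NR\tau\le1/4$. The remaining assertions follow from Theorem~\ref{thm:discrete}.
\end{proof}

We now look for the discrete counterpart of \eqref{eq:repr}. Recall that $d=X'-X$ and $q=V'-V$ refer to the characteristics, and that
\begin{equation}\label{eq:q}
0\le\psi(q)\le2,\qquad\Big|\frac{\mathrm d}{\mathrm ds}\psi(q)\Big|\le|\dot q|\le8\gamma R.
\end{equation}
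Let $h(t):=1$ if $\iota'$ is ranked after $\iota$ before the collisions at time $t$, and $h(t):=0$ otherwise. If $|d(t)|>\xi(t)+\xi'(t)$, then $y'(t)-y(t)$ is nonzero and has the sign of $d(t)$, so that $h(t)=H(d(t))$. Consequently
\begin{equation}\label{eq:beta}
\E'\big|h(t)-H(d(t))\big|\le\beta(t):=\PP'\Big(|d(t)|\le2\big(\xi(t)\vee\xi'(t)\big)\Big),\qquad\E\beta(t)\le8R\,\E\xi(t),
\end{equation}
where the last inequality is \eqref{eq:pairs}. We define the \emph{corrector} $\theta$ and the \emph{corrected velocity error} $p$ by
\begin{equation}\label{eq:theta}
\theta(t):=\gamma_N\,\E'\Big[\psi(q(t))\big(h(t)-H(d(t))\big)\Big],\qquad p(t):=w(t)-V(t)-\theta(t).
\end{equation}
They depend on $t$ and $\omega$ only, they are left-continuous in $t$, and
\begin{equation}\label{eq:thetabound}
|\theta(t)|\le C\beta(t).
\end{equation}

In what follows $c$ runs over the collisions between the particles $\iota$ and $\iota'$; there are none if $\iota=\iota'$. We denote by $t_c$ the time of $c$, by $q_c$ the value of $v_{\iota'}-v_\iota$ just before $c$, and by $\sigma_c$ the sign of $q_c$. As in Section~\ref{sec:discrete}, the signs $\sigma_c$ alternate, and $c$ changes the indicator $h$ by $\sigma_c$.

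\begin{proposition}\label{prop:identity}
Almost surely, for all $t\in[a,b]$,
\begin{equation}\label{eq:identity}
\begin{split}
p(t)=p(a)&+\gamma_N\,\E'\mathcal R(t)-\gamma_N\,\E'\!\int_a^t\big(h-H(d)\big)\frac{\mathrm d}{\mathrm ds}\psi(q)\,\mathrm ds\\
&+(\gamma_N-\gamma)\,\E'\mathcal J_a^t[H(d)],
\end{split}
\end{equation}
where the remainder is
\[
\mathcal R(t):=\sum_{a\le t_c<t}\sigma_c\big(\psi(q_c)-\psi(q(t_c))\big).
\]
\end{proposition}

\begin{proof}
We have $\varphi(q_c)=\sigma_c\psi(q_c)$, and $\iota'$ is uniformly distributed. So the collision rule \eqref{eq:rule} gives
\[
w(t)-w(a)=\gamma_N\,\E'\sum_{a\le t_c<t}\sigma_c\psi(q_c).
\]
Since $h(s)=h(a)+\sum_{a\le t_c<s}\sigma_c$, an integration by parts in \eqref{eq:J} shows that
\[
\mathcal J_a^t[h]=\sum_{a\le t_c<t}\sigma_c\psi(q(t_c)).
\]
Therefore $w(t)-w(a)=\gamma_N\E'\big[\mathcal J_a^t[h]+\mathcal R(t)\big]$. Subtracting \eqref{eq:repr}, we see that the increment of $w-V$ between $a$ and $t$ equals
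\[
\gamma_N\,\E'\mathcal J_a^t[h-H(d)]+\gamma_N\,\E'\mathcal R(t)+(\gamma_N-\gamma)\,\E'\mathcal J_a^t[H(d)].
\]
The boundary terms in the first summand are $\theta(t)-\theta(a)$, and \eqref{eq:identity} follows.
\end{proof}

The error of a particle over the whole window is measured by the random variable
\begin{equation}\label{eq:e}
e:=\sup_{[a,b]}\xi+\sup_{[a,b]}|p|+|w(a)-V(a)|.
\end{equation}
It is bounded. It is also almost surely positive, since $y(a)$ takes finitely many values while $X(a)$ has a density. The next estimate is the core of the proof. It does not involve the number of collisions, and it gains a factor $\tau$.

\begin{proposition}\label{prop:remainder}
Under \eqref{eq:window} we have
\[
\E\sup_{[a,b]}|\mathcal R|\le C\tau\,\E e.
\]
\end{proposition}

\begin{proof}
Set $\eta:=e\vee e'$ and $\eta^*:=e\vee e'\vee e''$. We cut the window into pieces whose length is adapted to the error $\eta$ of the pair.

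\smallskip
\textit{\textbf{Step 1. A run of collisions.}}

\noindent Fix $\omega$ and $\omega'$. Let $I\subseteq[a,b]$ be a closed interval, and let $\mathcal C$ be a nonempty set of consecutive collisions between $\iota$ and $\iota'$ with times in $I$. Put $z_c:=\psi(q_c)-\psi(q(t_c))$. The function $\psi$ is $1$-Lipschitz, so by \eqref{eq:q} the total variation of $(z_c)_{c\in\mathcal C}$ is at most $m(I)+m'(I)+C|I|$. For the same reason, for all $c\in\mathcal C$ and $s\in I$,
\[
|z_c|\le|q_c-q(t_c)|\le|w'(s)-w(s)-q(s)|+m(I)+m'(I)+C|I|.
\]
Since the signs $\sigma_c$ alternate, Lemma~\ref{le:alt} gives, for every $s\in I$,
\begin{equation}\label{eq:run}
\bigg|\sum_{c\in\mathcal C}\sigma_cz_c\bigg|\le|w(s)-V(s)|+|w'(s)-V'(s)|+2m(I)+2m'(I)+C|I|.
\end{equation}

\smallskip
\textit{\textbf{Step 2. Pairs with $\eta>\tau$.}}

\noindent We apply \eqref{eq:run} with $I=[a,b]$ and $s=a$. By \eqref{eq:e} and \eqref{eq:coarse} we obtain $\sup|\mathcal R|\le e+e'+C\tau\le C(e+e')$. Moreover, $\mathcal R$ vanishes unless the two particles collide in the window, which requires $|y'(a)-y(a)|\le2\tau$. By symmetry and \eqref{eq:coarse},
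\begin{equation}\label{eq:large}
\E\Big[\ind{\eta>\tau}\sup_{[a,b]}|\mathcal R|\Big]\le C\,\E\Big[e\;\PP'\big(|y'(a)-y(a)|\le2\tau\big)\Big]\le C\tau\,\E e.
\end{equation}

\smallskip
\textit{\textbf{Step 3. Pairs with $\eta\le\tau$.}}

\noindent Divide $[a,b)$ into $\lceil\tau/\eta\rceil$ half-open intervals of equal length. This length lies in $[\eta/2,\eta]$. Let $I$ be the closure of one of them, and suppose that $\iota$ and $\iota'$ collide during $I$. For every $s\in I$ we then have $|y'(s)-y(s)|\le2\eta$, whence
\begin{equation}\label{eq:close}
|X'(s)-X(s)|\le4\eta.
\end{equation}
We bound the right-hand side of \eqref{eq:run} in terms of
\[
B(s):=\PP''\big(|X''(s)-X(s)|\le8\eta^*\big).
\]
We write \eqref{eq:beta}, \eqref{eq:thetabound} and \eqref{eq:fine} with $\omega''$ as the variable of integration. Since $\xi\le e$ and $|I|\le\eta$, they give
\begin{align*}
|\theta(s)|+m(I)&\le C\,\PP''\big(|X''(s)-X(s)|\le4\eta^*\big),\\
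|\theta'(s)|+m'(I)&\le C\,\PP''\big(|X''(s)-X'(s)|\le4\eta^*\big).
\end{align*}
By \eqref{eq:close}, both right-hand sides are at most $CB(s)$. Furthermore $|w-V|\le|p|+|\theta|\le\eta+|\theta|$, and likewise for the primed quantities. Hence \eqref{eq:run} yields
\[
\bigg|\sum_{c\in\mathcal C}\sigma_cz_c\bigg|\le C\big(\eta+B(s)\big)\ind{|X'(s)-X(s)|\le4\eta}\qquad\text{for every }s\in I.
\]

We average this inequality over $s\in I$, using $|I|\ge\eta/2$. For each $t$, the sum $\mathcal R(t)$ splits into runs, at most one for each interval of the partition. Adding up their contributions, we get
\[
\sup_{[a,b]}|\mathcal R|\le C\int_a^b\Big(1+\frac{B(s)}\eta\Big)\ind{|X'(s)-X(s)|\le4\eta}\,\mathrm ds.
\]
For fixed $s$, Lemma~\ref{le:count} with $Z=X(s)$ and $A=8$ bounds the expectation of the integrand by $C\,\E e$. Therefore
\[
\E\Big[\ind{\eta\le\tau}\sup_{[a,b]}|\mathcal R|\Big]\le C\tau\,\E e.
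\]
Together with \eqref{eq:large}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We close the estimate on one window and then iterate it.

\smallskip
\textit{\textbf{Step 1. One window.}}

\noindent Assume \eqref{eq:window}. By \eqref{eq:q} we have $|\mathcal J_a^t[H(d)]|\le C$. So \eqref{eq:identity} and \eqref{eq:beta} imply
\[
\sup_{[a,b]}|p|\le|p(a)|+C\,\E'\sup_{[a,b]}|\mathcal R|+C\int_a^b\beta(s)\,\mathrm ds+C|\gamma_N-\gamma|.
\]
The derivative of $y-X$ is $p+\theta$, so \eqref{eq:thetabound} gives
\[
\sup_{[a,b]}\xi\le\xi(a)+\tau e+C\int_a^b\beta(s)\,\mathrm ds.
\]
From \eqref{eq:beta} and \eqref{eq:thetabound} we also know that $\E|p(a)|\le CD(a)$ and $\E\beta(s)\le C\,\E e$. Taking expectations and using Proposition~\ref{prop:remainder}, we arrive at
\[
\E e\le C_0\big(D(a)+|\gamma_N-\gamma|\big)+C_0\tau\,\E e,
\]
where $C_0$ depends only on $\gamma$ and $R$.

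Choose $\tau_0>0$ which satisfies the first two conditions in \eqref{eq:window} and $C_0\tau_0\le1/2$. If $\tau\le\tau_0$, the last term can be absorbed, because $\E e$ is finite. Moreover, for $t\in[a,b]$ we have $D(t)\le\E e+\E|\theta(t)|\le C\,\E e$. We have thus found $C_1\ge1$, depending only on $\gamma$ and $R$, such that the conditions $\tau\le\tau_0$ and $D(a)\le R\tau^2$ imply
\begin{equation}\label{eq:onestep}
T_{\rm col}>b,\qquad\sup_{[a,b]}D+|\gamma_N-\gamma|\le C_1\big(D(a)+|\gamma_N-\gamma|\big).
\end{equation}

\smallskip
\textit{\textbf{Step 2. Iteration.}}

\noindent Set $K:=\lceil T/\tau_0\rceil$, $\tau:=T/K$ and $\bar\Delta:=\min\{1,R\tau^2C_1^{-K}\}$, and let $\Delta_N\le\bar\Delta$. By \eqref{eq:D} we have $D(0)+|\gamma_N-\gamma|=\Delta_N$. We apply \eqref{eq:onestep} on the windows $[(k-1)\tau,k\tau]$, for $k=1,\dots,K$. By induction,
\[
T_{\rm col}>k\tau,\qquad\sup_{[0,k\tau]}D+|\gamma_N-\gamma|\le C_1^k\Delta_N\le R\tau^2,
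\]
and the last inequality allows the next step. For $k=K$, in view of \eqref{eq:D}, this is \eqref{eq:main} with constant $C_1^K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chaos}]
For (a), take $\eps=\gamma/N$ and initial states in the support of $f_0$ such that $W_1(f_0^N,f_0)\to0$. Choose one evolution for each large $N$. By Theorem~\ref{thm:main}, the same sequence $f^N$ converges to every solution with bounded density starting from $f_0$.

For (b) we use two known facts. First, for a compactly supported probability measure in the plane, the expectation of $W_1(f_0^N,f_0)$ is at most $C\sqrt{\log N/N}$; see \cite{AKT} for the uniform law and \cite{BL} for general laws. Second, a function of $N$ independent variables which changes by at most $\ell/N$ when one variable is modified exceeds its mean by $s$ with probability at most $e^{-2Ns^2/\ell^2}$ \cite{McD}. This applies to $W_1(f_0^N,f_0)$, with $\ell$ the diameter of the support of $f_0$. Outside an event of that probability we have $\Delta_N\le C\sqrt{\log N/N}+s$. For large $N$ this is at most $\bar\Delta$, and Theorem~\ref{thm:main} applies.
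\end{proof}

\section{Existence of solutions and large times}\label{sec:long}

We first construct local solutions by a standard compactness argument.

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Let $k(q):=\varphi(q)|q|$ for $|q|\le2M$, extended by constants to a continuous function on $\R$. It is odd, bounded and Lipschitz, with $k(q)q\ge0$ and $|\partial_qk(q)|\le2|q|$. Consider the Vlasov equation with force
\[
F^\alpha(t,x,v):=\gamma\int_{\R^2}\chi_\alpha(z-x)\,k(w-v)\,df_t^\alpha(z,w).
\]
Its kernel is bounded and Lipschitz. Hence it has a global solution $f^\alpha$, which is the image of $f_0$ under the characteristic flow \cite{Do}.

Exchanging the roles of $(x,v)$ and $(z,w)$ shows that $\int G(v)\,df_t^\alpha$ is nonincreasing for every convex $G\in C^1(\R)$. The choice $G(v)=(|v|-M)_+^2$ proves that the velocities stay in $[-M,M]$. For such velocities,
\[
|\partial_vF^\alpha|\le2\gamma\|f_t^\alpha\|_\infty\int_{-M}^M|w-v|\,dw\le4\gamma M^2\|f_t^\alpha\|_\infty.
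\]
Liouville's formula gives $\|f_t^\alpha\|_\infty\le\|f_0\|_\infty\exp\big(4\gamma M^2\int_0^t\|f_s^\alpha\|_\infty\,ds\big)$, so $f^\alpha$ satisfies \eqref{eq:Linfty}.

It follows that on $[0,T]$ the forces are uniformly bounded, the supports lie in a fixed compact set, and the curves $t\mapsto f_t^\alpha$ are equi-Lipschitz for $W_1$. Along a sequence $\alpha\to0$ they converge, uniformly for $W_1$ and weakly$^*$ in $L^\infty$, to a curve $f$ which satisfies \eqref{eq:Linfty}.

It remains to pass to the limit in $F^\alpha f^\alpha$. Both $f^\alpha$ and $F^\alpha f^\alpha$ are bounded in $L^2$, and $(\partial_t+v\partial_x)f^\alpha=-\partial_v(F^\alpha f^\alpha)$. Under these conditions, the averaging lemma of \cite{DL} states that $\int f^\alpha\zeta(v)\,dv$ is bounded in $H^{1/4}_{\rm loc}((0,T)\times\R)$ for every $\zeta\in C_c^\infty(\R)$. These averages therefore converge strongly in $L^2$. By uniform approximation on $[-M,M]$, the same is true for every continuous $\zeta$, and in particular for the translates of $k$. Hence $F^\alpha\to F$ strongly in $L^2((0,T)\times\R\times[-M,M])$, and $f$ solves \eqref{eq:kin}.
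\end{proof}

To reach infinite times we use the classical projective, or lens, transformation of free motion. For $\varphi(q)=q$ it preserves both the particle system and the kinetic equation.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $\nu:=M/L$ and $\lambda(t):=1+\nu t$, and define
\begin{equation}\label{eq:lens}
\tilde t:=\frac t{\lambda(t)},\qquad\tilde x:=\frac x{\lambda(t)},\qquad\tilde v:=\lambda(t)v-\nu x.
\end{equation}
The half-line $t\ge0$ is mapped onto $[0,1/\nu)$. For fixed $t$, the map $(x,v)\mapsto(\tilde x,\tilde v)$ is linear with determinant one. Along any curve with $\dot x=v$ one has
\begin{equation}\label{eq:lensder}
\frac{\mathrm d\tilde x}{\mathrm d\tilde t}=\tilde v,\qquad\frac{\mathrm d\tilde v}{\mathrm d\tilde t}=\lambda^3\,\dot v.
\end{equation}

\smallskip
\textit{\textbf{Step 1. The kinetic equation.}}

\noindent The image $\tilde f_0$ of $f_0$ has the same supremum norm as $f_0$, and velocities in $[-2M,2M]$. By \eqref{eq:small},
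\[
4\gamma(2M)^2\|\tilde f_0\|_\infty\,\nu^{-1}=16\gamma LM\|f_0\|_\infty<1.
\]
So Proposition~\ref{prop:existence} provides a bounded solution $\tilde f$ on the closed interval $[0,1/\nu]$. Set $f(t,x,v):=\tilde f(\tilde t,\tilde x,\tilde v)$. At fixed $(t,x)$ we have $\tilde w-\tilde v=\lambda(w-v)$ and $d\tilde w=\lambda\,dw$, so the two forces are related by $\tilde F=\lambda^3F$. By \eqref{eq:lensder}, the characteristics of $\tilde f$ given by Lemma~\ref{le:repr} correspond to integral curves of $(v,F)$, whose law at time $t$ is $f_t$. Hence $f$ is a solution with bounded density on every interval $[0,T]$. It is unique by Corollary~\ref{cor:chaos}.

\smallskip
\textit{\textbf{Step 2. The particles.}}

\noindent The transformation \eqref{eq:lens} preserves free motion and the order of positions. It multiplies by $\lambda$ both the relative velocity of two particles in contact and the jumps of their velocities. It therefore preserves incoming pairs and, as $\varphi$ is linear, the rule \eqref{eq:rule}. Thus the image of an evolution is an evolution, or the part of one before time $1/\nu$. Its velocities are bounded by $2M$, and its initial error with respect to $\tilde f_0$ is at most $(1+\nu)\Delta_N$.

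If $\Delta_N$ is small, Theorem~\ref{thm:main} applies on $[0,1/\nu]$. The transformed evolution has finitely many collisions in this interval, so the original one has finitely many in $[0,\infty)$. Moreover,
\[
\sup_{\tilde t\in[0,1/\nu]}W_1\big(\tilde f^N_{\tilde t},\tilde f_{\tilde t}\big)\le C\Delta_N.
\]
Finally, \eqref{eq:lens} gives
\[
S_t(x,v)=\big(\tilde x-\tilde t\,\tilde v,\ \nu\tilde x+(1-\nu\tilde t\,)\,\tilde v\big).
\]
The right-hand side is a linear function of $(\tilde x,\tilde v)$ whose coefficients are continuous in $\tilde t\in[0,1/\nu]$. This proves the uniform estimate. It also shows that $(S_t)_\#f_t$ converges as $t\to\infty$, because $\tilde f$ is continuous at $1/\nu$. Taking velocity marginals and letting $t\to\infty$ gives the last assertion.
\end{proof}

\end{document}
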